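\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\WW}{\mathcal W}
\newcommand{\hgt}{\operatorname{ht}}

\begin{document}

\title[Linear Geodesic Tracking for Coxeter Groups]
{Linear Geodesic Tracking of Arbitrary Paths for Coxeter Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Mihalik and Tschantz proved that a quasi-geodesic with bounded bracket number in the Cayley graph of a finitely generated Coxeter system is tracked by a geodesic. We remove the quasi-geodesic hypothesis and obtain an explicit linear bound at each vertex: the word of any edge path has a reduced subword, with the same product, whose path is at every moment within $C$ times the current bracket number of the original. For finite, affine and right-angled systems, among others, our constant $C$ is the best possible one. For every system it is within a factor of $4$ of the best tracking constant, even when all geodesics with the given end points are allowed. As corollaries we classify the rays and lines that fellow travel geodesics, determine the systems of infinite rank for which the tracking theorem holds, and prove a linear tracking theorem for galleries in buildings.
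\end{abstract}

\maketitle

\section{Introduction}

Suppose $(W,S)$ is a finitely generated Coxeter system with Cayley graph $\Lambda$. Unless $W$ is word hyperbolic, a quasi-geodesic of $\Lambda$ need not stay near any geodesic. M. Mihalik and S. Tschantz \cite{MT} identified the obstruction. The bracket number $B(t,\alpha)$ of an edge path $\alpha$ at time $t$ counts the walls that $\alpha$ crosses both before and after that time. Their main theorem \cite[theorem 5.5]{MT} says that a $(\lambda,\epsilon)$-quasi-geodesic with bracket numbers at most $B$ lies within $K$ of a geodesic with the same end points, where $K$ depends on $\Lambda$, $\lambda$, $\epsilon$ and $B$. The number $K$ comes from a double induction and is not estimated.

Our main theorem (theorem \ref{main}) applies to every edge path $\alpha=(v_0,\ldots,v_n)$. It says that one can replace some of the letters of $\alpha$ by pauses so that the resulting path $(w_0,\ldots,w_n)$ is a geodesic from $v_0$ to $v_n$ and
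$$d(v_t,w_t)\leq C\cdot B(t,\alpha)\quad\hbox{for all } t,\qquad C=\min\{E,\,2\rho+1\}.$$
Here $E$ is the greatest length of a reflection in an elementary root of B. Brink and R. Howlett \cite{BrH}, and $\rho\leq E$ is the corresponding number for the super-elementary roots of J. Parkinson and Y. Yau \cite{PY}. For example, $C=1$ for right-angled groups and $C=2m-3$ for the symmetric group on $m$ letters.

There is no Coxeter system in which $C$ can be replaced by a number below $\rho$. Hence $C$ is optimal whenever $E=\rho$. By \cite{PY} this includes all finite, affine and right-angled systems, and all systems in which no two generators commute. If one asks only that $\alpha$ lie near some geodesic with the same end points, the constant is still at least $(\rho+1)/2$, which exceeds $C/4$.

The proof allows $B(t,\alpha)$ to be replaced by a smaller quantity, the reduced bracket number. Up to multiplicative constants, its maximum equals the least distance at which $\alpha$ fellow travels a geodesic. It is also comparable to a Gromov product, and in that form the theorem extends to buildings.

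Besides \cite{MT}, the closest earlier results are those of G. Noskov. He showed that a non-geodesic path in $\Lambda$ has a shorter path nearby \cite{N1}, and that CAT(0) geodesics of the Davis--Moussong complex are approximated by geodesic galleries \cite{N2}. That a single well chosen deletion moves a path a bounded distance is therefore known (see also \cite[lemma 3.2]{MT}). The difficulty is that a long path needs many deletions, and their effects may accumulate at one vertex. We control this by the order of the deletions: among the walls that the path crosses and that do not separate its end points, we always fold along one with the highest root. Foldings go back to J. Tits, and our count of walls in mirror pairs resembles the compression arguments of extremal set theory.

\section{Coxeter Preliminaries}

General references for this section are \cite{BB} and \cite{D}. Throughout, $(W,S)$ is a Coxeter system with $S\neq\emptyset$, $\Lambda$ is its Cayley graph and $d$ is the word metric. The set $S$ may be infinite unless we say otherwise.

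The edges of $\Lambda$ inverted by a given reflection form a {\it wall} $Q$, and we write $r_Q$ for the reflection. Every edge lies in exactly one wall. Removing the edges of $Q$ divides the vertices into two convex {\it sides}, which $r_Q$ interchanges. An edge path is geodesic iff it crosses no wall twice, and $d(x,y)$ is the number of walls separating $x$ from $y$. Let $\WW(v|x,y)$ be the set of walls that separate $v$ from both $x$ and $y$. Its cardinality is the Gromov product
$$(x|y)_v=\tfrac12\bigl(d(x,v)+d(v,y)-d(x,y)\bigr).$$

A {\it path} is a sequence of vertices $\alpha=(v_0,\ldots,v_n)$ with $v_t=v_{t-1}s_t$, where each {\it letter} $s_t$ lies in $S\cup\{1\}$. A step with letter $1$ is a {\it pause}, and an {\it edge path} is a path without pauses. The {\it length} of $\alpha$ is the number of steps that are not pauses, and $\alpha$ is {\it geodesic} if its length is $d(v_0,v_n)$. A {\it reduction} of $\alpha$ is a geodesic $(w_0,\ldots,w_n)$ from $v_0$ to $v_n$ whose $t$-th letter is $s_t$ or $1$ for each $t$. As in \cite{MT}, a path is {\it $K$-tracked} by another if its vertices lie in the $K$-neighborhood of the vertices of the other. An edge path is a {\it $(\lambda,\epsilon)$-quasi-geodesic} if $|i-j|\leq\lambda d(v_i,v_j)+\epsilon$ for all $i,j$.

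Suppose $\alpha$ runs from $a$ to $b$. The {\it bracket number} $B(t,\alpha)$ is the number of walls crossed by both $(v_0,\ldots,v_t)$ and $(v_t,\ldots,v_n)$. We define the {\it reduced bracket number} $B^*(t,\alpha)$ to be the number of walls that are crossed by $(v_0,\ldots,v_t)$ and separate $v_t$ from $b$. Equivalently,
$$B(t,\alpha)=\Bigl|\bigcup_{i\leq t\leq j}\WW(v_t|v_i,v_j)\Bigr|,\qquad
B^*(t,\alpha)=\Bigl|\bigcup_{i\leq t}\WW(v_t|v_i,b)\Bigr|.$$
The {\it defect} at time $t$ is $D(t,\alpha)=\max_{i\leq t}(v_i|b)_{v_t}$. Thus
\begin{equation}\label{compare}
(a|b)_{v_t}\leq D(t,\alpha)\leq B^*(t,\alpha)\leq B(t,\alpha).
\end{equation}
We write $D(\alpha)$, $B^*(\alpha)$ and $B(\alpha)$ for the maxima over $t$.

We use the standard root system, with simple roots $e_s$ and invariant form $\langle e_s,e_{s'}\rangle=-\cos(\pi/m(s,s'))$. A root $\xi$ gives the reflection $r_\xi(\eta)=\eta-2\langle\eta,\xi\rangle\xi$. The {\it height} $\hgt$ is the linear function with value $1$ on every simple root. The sides of walls correspond bijectively to the roots, by
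$$N_\xi=\{x\in W: x^{-1}\xi<0\}.$$
We have $wN_\xi=N_{w\xi}$ and $N_{-\xi}=W\setminus N_\xi$, and $\xi$ is positive iff $1\notin N_\xi$.

A wall $Q$ is {\it elementary at} a vertex $v$ if the side of $Q$ containing $v$ is minimal, under inclusion, among all sides of walls that contain $v$. It is {\it super-elementary at} $v$ if $\WW(v|x,y)=\{Q\}$ for some vertices $x$ and $y$. The second condition implies the first. For $v=1$ these are the walls of the elementary roots of \cite{BrH} and the super-elementary roots of \cite[definition 7.1]{PY}. Set
\begin{align*}
E&=\sup\{d(v,r_Qv): Q\hbox{ is elementary at }v\},\\
\rho&=\sup\{d(v,r_Qv): Q\hbox{ is super-elementary at }v\},
\end{align*}
and $C=\min\{E,2\rho+1\}$. Then $1\leq\rho\leq E$. An upper bound that involves an infinite constant is understood to be vacuous. We need two facts from \cite[lemma 2.3 and theorem 2.8]{BrH}.

\begin{theorem}\label{BH} {\bf (Brink--Howlett)}

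i) If $\eta$ and $\xi$ are positive roots with $N_\eta\subset N_\xi$, then $\langle\eta,\xi\rangle\geq1$.

ii) If $S$ is finite, then only finitely many walls are elementary at a given vertex. In particular $E<\infty$.
\end{theorem}

Part i) holds in any rank, since two roots belong to a common special subgroup of finite rank. Part ii) is the Parallel Wall theorem.

\section{Wall computations}

\begin{lemma}\label{mirror}
Suppose $Q$ is a wall, $v$ is a vertex, and $u$ is a vertex nearest to $v$ on the other side of $Q$. Then $d(v,r_Qv)=2d(v,u)-1$, and $u$ lies on a geodesic from $v$ to $r_Qv$.
\end{lemma}

\begin{proof}
Write $r=r_Q$ and $p=d(v,u)$. The last edge of a geodesic from $v$ to $u$ belongs to $Q$, so $d(u,rv)=d(ru,v)=p-1$. This gives a path of length $2p-1$ from $v$ to $rv$ through $u$. A geodesic from $v$ to $rv$ crosses $Q$ from some vertex $rx$ to $x$, and its length is $d(v,x)+d(rx,v)=2d(v,x)-1\geq 2p-1$.
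\end{proof}

The next lemma is a variant of \cite[lemma 3.2]{MT}.

\begin{lemma}\label{bigon}
Suppose the edge path $(c_0,\ldots,c_{m+1})$ is not geodesic, but all of its proper subpaths are. Then its first and last edges belong to one wall $H$, and $d(c_i,r_Hc_i)\leq\rho$ for $1\leq i\leq m$. The path $(r_Hc_1,\ldots,r_Hc_m)$ is a geodesic from $c_0$ to $c_{m+1}$ and crosses the same walls as $(c_1,\ldots,c_m)$.
\end{lemma}

\begin{proof}
Two edges of the path share a wall $H$, and only the first and last edges can do so. Hence $\WW(c_i|c_0,c_{m+1})=\{H\}$ for $1\leq i\leq m$, so $H$ is super-elementary at $c_i$. The reflected path is a geodesic from $r_Hc_1=c_0$ to $r_Hc_m=c_{m+1}$. It therefore crosses exactly the walls that the original path crosses once.
\end{proof}

Fix a wall $Q$ with sides $Q^+$ and $Q^-$, and write $r=r_Q$. A wall $H\neq Q$ is {\it perpendicular} to $Q$ if $rH=H$, and {\it oblique} otherwise. Perpendicularity means that $r$ and $r_H$ commute, so it is a symmetric relation. If $H$ is perpendicular to $Q$ then $r$ preserves each side of $H$, because an edge of $Q$ is preserved by $r$ and lies on one side of $H$.

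The oblique walls come in pairs $\{H,rH\}$. If $h$ is a side of $H$, the pair divides $W$ into four convex {\it cells}. The {\it lateral} cells are $h\cap rh$ and $W\setminus(h\cup rh)$. Each is preserved by $r$, and one of them may be empty. The {\it middle} cells are $h\setminus rh$ and $rh\setminus h$. They are interchanged by $r$, and they are non-empty since $h\neq rh$.

If $x$ is an end point of an edge of $Q$, then $x$ and $rx$ lie in the same cell, which is therefore lateral. By convexity, no middle cell meets both sides of $Q$. So we may name the middle cells
$$M^+\subset Q^+\quad\hbox{and}\quad M^-=rM^+\subset Q^-.$$
Let $L$ and $L'$ be the lateral cells, in either order. One wall of the pair has sides $L\cup M^+$ and $L'\cup M^-$, and the other has sides $L\cup M^-$ and $L'\cup M^+$. In particular, both walls separate $L$ from $L'$, both separate $M^+$ from $M^-$, and exactly one separates a given lateral cell from a given middle cell.

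The reflection used in the next proof is the one in \cite[proposition 3.3]{MT}. We move only half way to the reflected point, and perpendicular walls cost nothing.

\begin{lemma}\label{near}
Suppose $x,y\in Q^+$ and $v\in Q^-$. Let $e$ be the number of walls in $\WW(v|x,y)$ that are not perpendicular to $Q$, counting $Q$ itself. Then $d(v,Q^+)\leq e(\rho+1)/2$.
\end{lemma}

\begin{proof}
We induct on $(x|y)_v$. Let $\gamma$ be a geodesic edge path from $x$ to $v$ followed by one from $v$ to $y$. It crosses the walls of $\WW(v|x,y)$ twice and every other wall at most once. A shortest non-geodesic subpath of $\gamma$ has $v$ as an interior vertex. Apply lemma \ref{bigon} to it. This gives a wall $H\in\WW(v|x,y)$ with $d(v,r_Hv)\leq\rho$. It also gives a path from $x$ to $y$ through $r_Hv$ which does not cross $H$ and which crosses every other wall as often as $\gamma$ does. Hence
\begin{equation}\label{shrink}
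\WW(r_Hv|x,y)\subset\WW(v|x,y)\setminus\{H\}.
\end{equation}

If $H$ is perpendicular to $Q$, then $r_Hv\in Q^-$ and $d(r_Hv,Q^+)=d(v,Q^+)$, and we apply the induction hypothesis to $r_Hv$.

Otherwise let $u$ be a vertex nearest to $v$ on the other side of $H$. By lemma \ref{mirror}, $d(v,u)\leq(\rho+1)/2$ and $u$ is on a geodesic from $v$ to $r_Hv$. Since sides are convex, a wall separating $u$ from $x$ and $y$ also separates $v$ or $r_Hv$ from $x$ and $y$. As $H\notin\WW(u|x,y)$, the inclusion (\ref{shrink}) holds with $u$ in place of $r_Hv$. If $u\in Q^+$ we are finished, since $e\geq1$. If not, then $d(u,Q^+)\leq(e-1)(\rho+1)/2$ by induction.
\end{proof}

The following property of heights is a standard consequence of theorem \ref{BH}. We include the proof.

\begin{lemma}\label{height}
If $\eta$ and $\xi$ are positive roots and $N_\eta\subsetneq N_\xi$, then $\hgt\eta>\hgt\xi$.
\end{lemma}

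\begin{proof}
We induct on $d(1,N_\xi)$. Let $c=2\langle\eta,\xi\rangle\geq2$ and $\zeta=-r_\xi\eta=c\xi-\eta$. Applying $r_\xi$ to the given inclusion and taking complements shows $N_\xi\subsetneq N_\zeta$.

We claim that $\hgt\zeta<\hgt\xi$. This is clear if $\zeta$ is negative, so suppose $\zeta$ is positive. The last edge of a shortest path from $1$ to $N_\xi$ is not in the wall of $\zeta$, so both of its end points lie in $N_\zeta$. Thus $d(1,N_\zeta)<d(1,N_\xi)$, and the claim follows by induction. Now $\eta-\xi=(c-2)\xi+(\xi-\zeta)$ has positive height.
\end{proof}

Suppose $\alpha$ is a path from $a$ to $b$. An {\it outer wall} of $\alpha$ is a wall that $\alpha$ crosses and that does not separate $a$ from $b$. The {\it height} of an outer wall $Q$ is the height of the positive root of $a^{-1}Q$. For an outer wall we always take $Q^+$ to be the side containing $a$ and $b$.

\begin{lemma}\label{highest}
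Suppose $\alpha$ is a path from $a$ to $b$, $Q$ is an outer wall of $\alpha$ of greatest height, and $v\in Q^-$ is a vertex of $\alpha$. Then

i) $Q$ is elementary at $v$, and

ii) for any pair of walls $\{H,r_QH\}$ oblique to $Q$, if $a$ lies in a lateral cell $L$ and $v\notin L$, then $b$ lies in the other lateral cell $L'$.
\end{lemma}

\begin{proof}
Translate so that $a=1$, and write $Q^-=N_\xi$. Call a root $\eta$ {\it admissible} if $\eta>0$, $b^{-1}\eta>0$ and $v^{-1}\eta<0$. The root $\xi$ is admissible, and so is any root that is a positive combination of admissible roots. The wall of an admissible root separates $v$ from $a$ and $b$, so it is outer. Hence no admissible root is higher than $\xi$.

If i) fails, then $v\in N_\eta\subsetneq N_\xi$ for some root $\eta$. This root is admissible, and it is higher than $\xi$ by lemma \ref{height}, a contradiction.

Suppose ii) fails. Since $b\in Q^+$ and $v\in Q^-$, we have $a,b\in L\cup M^+$ and $v\in L'\cup M^-$. So the root $\eta$ with $N_\eta=L'\cup M^-$ is admissible. Let $\zeta=r_\xi\eta$. The side $N_\zeta=L'\cup M^+$ does not contain $a$, so $\zeta>0$. We have
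$$\eta=\zeta+c\xi,\qquad c=2\langle\eta,\xi\rangle=-2\langle\zeta,\xi\rangle.$$
For $x\in M^-$ the roots $x^{-1}\eta$ and $x^{-1}\xi$ are negative and $x^{-1}\zeta$ is positive. This forces $c>0$. If $c\geq1$, then $\eta$ is higher than $\xi$. If $0<c<1$, then the root
$$r_\zeta\xi=\xi+c\zeta=(1-c^2)\xi+c\eta$$
is higher than $\xi$ by the first expression and admissible by the second. Both cases are impossible.
\end{proof}

The {\it fold} along $Q$ is the map $f$ with $f(x)=x$ for $x\in Q^+$ and $f(x)=r_Qx$ for $x\in Q^-$. It collapses each edge of $Q$ and takes every other edge to an edge with the same label. If $Q$ is an outer wall of $\alpha=(v_t)$, then $f\alpha=(f(v_t))$ is a shorter path with the same end points. Its letters are those of $\alpha$, except that each crossing of $Q$ has become a pause. The next result says that a vertex is moved by a highest fold only when its reduced bracket number drops.

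\begin{proposition}\label{fold}
Suppose $\alpha=(v_0,\ldots,v_n)$ is a path from $a$ to $b$, and $f$ is the fold along an outer wall $Q$ of greatest height. Then for each $t$:

i) $B^*(t,f\alpha)\leq B^*(t,\alpha)$, and the inequality is strict if $v_t\in Q^-$.

ii) If $v=v_t\in Q^-$, then $e=(a|b)_v-(a|b)_{f(v)}$ is at least $1$, and
$$d(v,f(v))\leq\min\{E,\ (\rho+1)e-1\}.$$
\end{proposition}

\begin{proof}
Write $r=r_Q$. For i) we compare the contributions of the walls to the two numbers. The wall $Q$ contributes to $B^*(t,\alpha)$ exactly when $v_t\in Q^-$, and it never contributes to $B^*(t,f\alpha)$. A perpendicular wall contributes equally to both, since $f$ preserves its sides. It remains to show that the contribution of an oblique pair $\{H,rH\}$ does not increase.

This contribution depends only on the cells that contain $v_0,\ldots,v_t$ and $b$. The fold takes $M^-$ to $M^+$ and takes each of the other three cells into itself. Let $\gamma=(v_0,\ldots,v_t)$.

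\medskip

\noindent{\bf Case 1.} The path $\gamma$ misses $M^-$.

\noindent No vertex of $\gamma$ changes its cell, so the contribution is unchanged.

\medskip

\noindent{\bf Case 2.} The path $\gamma$ crosses both $H$ and $rH$.

\noindent The old contribution is the number of walls of the pair that separate $v_t$ from $b$. The new one is at most the number that separate $f(v_t)$ from $b$. These numbers agree unless $v_t\in M^-$. If $v_t\in M^-$, they are both $1$ when $b$ is in a lateral cell, and they are $2$ and $0$ respectively when $b\in M^+$.

\medskip

\noindent{\bf Case 3.} The path $\gamma$ meets $M^-$ and crosses at most one of $H$ and $rH$.

\noindent Since $a\notin M^-$, the path $\gamma$ lies in $L\cup M^-$ for a lateral cell $L$ containing $a$. By lemma \ref{highest}, $b\in L'$. Thus $f(v_i)$ is in the same cell as $rv_i$ for all $i\leq t$, and $b$ is in the same cell as $rb$. Applying $r$ to both $\gamma$ and $b$ only interchanges the roles of $H$ and $rH$, so the contribution is unchanged. This proves i).

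\medskip

In ii) the bound $E$ is given by lemma \ref{highest}. For the other bound, let $\mathcal K$ be the set of walls in $\WW(v|a,b)$ that separate $v$ from $rv$. It contains $Q$. Any other wall separating $v$ from $rv$ belongs to an oblique pair with $v\in M^-$ and $rv\in M^+$. For such a pair, lemma \ref{highest} says that either $a\in M^+$, or $a$ and $b$ are in different lateral cells. In both cases neither wall of the pair is in $\WW(rv|a,b)$. Nor is $Q$. The walls that do not separate $v$ from $rv$ contribute equally to $(a|b)_v$ and $(a|b)_{rv}$. Therefore $e=|\mathcal K|\geq1$.

Choose geodesics from $v$ to $a$ and from $v$ to $b$, and let $x$ and $y$ be their first vertices in $Q^+$. Then $\WW(v|x,y)\subset\WW(v|a,b)$. Suppose $H\in\WW(v|x,y)$ is oblique. As end points of edges of $Q$, the vertices $x$ and $y$ lie in lateral cells of $\{H,rH\}$. If $v$ were in a lateral cell $L'$, then $x$ and $y$ would be in the other one, $L$. Both walls of the pair would then belong to $\WW(v|x,y)$, hence to $\WW(v|a,b)$, and we would have $a,b\in L$. This contradicts lemma \ref{highest}. So $v\in M^-$ and $H\in\mathcal K$.

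Thus at most $e$ walls of $\WW(v|x,y)$ fail to be perpendicular to $Q$. Lemmas \ref{mirror} and \ref{near} give $d(v,rv)=2d(v,Q^+)-1\leq(\rho+1)e-1$.
\end{proof}

\section{Obstructions to Tracking}

Before proving the main theorem we record the lower bounds against which it is to be measured. The Coxeter system $W^k$, a direct product of $k$ copies of $(W,S)$, has the same constants $E$ and $\rho$ as $W$, since each of its walls comes from one factor.

\begin{proposition}\label{lower}
Suppose $Q$ is super-elementary at $v$, and let $m=d(v,r_Qv)$. For each $k\geq1$, the Cayley graph of $W^k$ contains a $(1,2k)$-quasi-geodesic edge path $\alpha$ with $B(\alpha)=k$ and with a vertex $v_t$ such that

i) every geodesic with the same end points as $\alpha$ stays at distance at least $k(m+1)/2$ from $v_t$, and

ii) every reduction $(w_i)$ of $\alpha$ has $d(v_t,w_t)=km$.
\end{proposition}

\begin{proof}
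First let $k=1$. Choose $x$ and $y$ with $\WW(v|x,y)=\{Q\}$, and let $\alpha$ be a geodesic from $x$ to $v_t=v$ followed by a geodesic from $v$ to $y$. It crosses $Q$ twice and no other wall more than once. A geodesic from $x$ to $y$ stays on the side of $Q$ not containing $v$, so i) follows from lemma \ref{mirror}.

A reduction of $\alpha$ replaces exactly two letters by pauses. If the corresponding edges lie in the walls $H_1$ and $H_2$, in this order, then the new end point is $r_{H_1}r_{H_2}y$. Hence $H_1=H_2=Q$ and $w_t=r_Qv$, which proves ii).

For general $k$, travel from $x$ to $v$ in each factor in turn, arriving at $v_t=(v,\ldots,v)$. Then travel from $v$ to $y$ in each factor in turn. Exactly $k$ walls are crossed twice, once on each side of $v_t$, and the others are crossed at most once. So the path is a $(1,2k)$-quasi-geodesic with bracket number $k$. Geodesics and reductions project to geodesics and reductions in each factor, and distances add.
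\end{proof}

Linear growth in the bracket number is also unavoidable within any one finitely generated infinite Coxeter group. A geodesic of length $k$ followed by its reverse has bracket number $k$, and it reaches distance $k$ from the constant geodesic joining its end points.

A {\it ray} or {\it line} is a path indexed by the non-negative integers or by all integers. It is geodesic if its finite subpaths are, and its bracket numbers (possibly infinite) are defined as before. Two paths $(v_t)$ and $(w_t)$ with the same index set {\it $K$-fellow travel} if $d(v_t,w_t)\leq K$ for all $t$. Recall that our geodesics may pause.

\begin{proposition}\label{necessary}
Suppose a path, ray or line $\alpha$ $K$-fellow travels a geodesic $\beta$.

i) If $\alpha$ is finite and ends at the same vertex as $\beta$, then $D(\alpha)\leq2K$.

ii) If $S$ is finite, then the bracket numbers of $\alpha$ are bounded in terms of $K$ and $(W,S)$.
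\end{proposition}

\begin{proof}
Write $\alpha=(v_t)$ and $\beta=(w_t)$. For $i\leq t\leq j$ we have $(w_i|w_j)_{w_t}=0$. By the triangle inequality $(v_i|v_j)_{v_t}\leq3K$, and the bound improves to $2K$ if $v_j=w_j$. This proves i). A wall counted by $B(t,\alpha)$ lies in some $\WW(v_t|v_i,v_j)$ with $i\leq t\leq j$. By lemma \ref{near} it has an edge in the ball of radius $3K(\rho+1)/2$ about $v_t$. The number of edges in that ball bounds $B(t,\alpha)$.
\end{proof}

\section{Proof of Main Theorem}

For a real number $z$, write $z^+=\max\{z,0\}$.

\begin{theorem}\label{main}
Suppose $(W,S)$ is a Coxeter system and $\alpha=(v_0,\ldots,v_n)$ is any path from $a$ to $b$ in its Cayley graph. Then $\alpha$ has a reduction $(w_0,\ldots,w_n)$ such that for every $t$,
\begin{align}
d(v_t,w_t)&\leq E\,B^*(t,\alpha),\label{first}\\
d(v_t,w_t)&\leq\rho\,B^*(t,\alpha)+(\rho+1)\bigl((a|b)_{v_t}-1\bigr)^+.\label{second}
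\end{align}
In particular, with $C=\min\{E,2\rho+1\}$,
$$d(v_t,w_t)\leq C\,B^*(t,\alpha)\leq C\,B(t,\alpha)\quad\hbox{for every }t.$$
\end{theorem}

\begin{proof}
The last assertion follows from (\ref{first}), (\ref{second}) and (\ref{compare}). Denote the right sides of (\ref{first}) and (\ref{second}) by $\Theta_1(t,\alpha)$ and $\Theta_2(t,\alpha)$. We induct on the length of $\alpha$. A path of length $0$ is its own reduction, so assume the length is positive.

\medskip

\noindent{\bf Case 1.} The path $\alpha$ has an outer wall.

\noindent Let $f$ be the fold along an outer wall $Q$ of greatest height. By induction, the shorter path $f\alpha$ has a reduction $(w_t)$ with $d(f(v_t),w_t)\leq\Theta_j(t,f\alpha)$ for $j=1,2$ and all $t$. This is also a reduction of $\alpha$. By the triangle inequality it suffices to check that
\begin{equation}\label{pay}
d(v_t,f(v_t))+\Theta_j(t,f\alpha)\leq\Theta_j(t,\alpha).
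\end{equation}

If $v_t\in Q^+$, then $f(v_t)=v_t$, and (\ref{pay}) follows from part i) of proposition \ref{fold}. If $v_t\in Q^-$, then the reduced bracket number at time $t$ drops by at least $1$, so $\Theta_1$ drops by at least $E$. The Gromov product $(a|b)_{v_t}$ drops by some $e\geq1$, so $((a|b)_{v_t}-1)^+$ drops by at least $e-1$. Hence $\Theta_2$ drops by at least
$$\rho+(\rho+1)(e-1)=(\rho+1)e-1.$$
Now (\ref{pay}) follows from part ii) of proposition \ref{fold}.

\medskip

\noindent{\bf Case 2.} The path $\alpha$ has no outer wall.

\noindent Then $(a|b)_{v_t}=0$ for all $t$. Let $k$ be the first index with $v_k\neq a$, and put $a'=v_k$. The wall between $a$ and $a'$ separates $a$ from $b$, so $d(a',b)=d(a,b)-1$. Let $\alpha'$ be the shorter path from $a'$ to $b$ obtained by replacing each of $v_0,\ldots,v_{k-1}$ by $a'$.

For $t\geq k$, every wall that $\alpha'$ has crossed by time $t$ has also been crossed by $\alpha$, so $B^*(t,\alpha')\leq B^*(t,\alpha)$. Also $(a'|b)_{v_t}\leq(a|b)_{v_t}+1=1$. Therefore $\Theta_j(t,\alpha')\leq\Theta_j(t,\alpha)$ for $j=1,2$ and $t\geq k$.

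Take the reduction $(w_t)$ of $\alpha'$ given by induction. It has $w_t=a'$ for $t\leq k$. Replace each of $w_0,\ldots,w_{k-1}$ by $a$. The result has length $d(a',b)+1=d(a,b)$, so it is a reduction of $\alpha$. It agrees with $\alpha$ for $t<k$ and satisfies both bounds for $t\geq k$.
\end{proof}

\section{Consequences of the Main Theorem}

Let $\kappa$ be the least constant such that every path $\alpha$ in $\Lambda$ has a reduction with $d(v_t,w_t)\leq\kappa B(t,\alpha)$ for all $t$. Let $\tau$ be the least constant such that every path $\alpha$ is $\tau B(\alpha)$-tracked by a geodesic with the same end points. Either is taken to be $\infty$ if no such constant exists.

\begin{corollary}\label{optimal}
For every Coxeter system,
$$\rho\leq\kappa\leq C\qquad\hbox{and}\qquad(\rho+1)/2\leq\tau\leq C.$$
If $S$ is finite and $(W,S)$ is finite, affine or right-angled, or if $S$ is finite and no two distinct generators commute, then $\kappa=C=E=\rho$.
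\end{corollary}

\begin{proof}
The upper bounds come from theorem \ref{main}, and the lower bounds from proposition \ref{lower} with $k=1$. For the listed systems, Parkinson and Yau \cite[section 7]{PY} prove that every elementary root is super-elementary, so $E=\rho$.
\end{proof}

When $E=\rho<\infty$, proposition \ref{lower} shows more: for each $k$, the bound $Ck$ is attained by a path with bracket number $k$ in $W^k$. The next result decides how far the assumption of finite generation in \cite{MT} can be weakened.

\begin{corollary}
For a Coxeter system of arbitrary rank the following are equivalent.

i) The constant $\rho$ is finite.

ii) There is a finite $K$ such that every path $\alpha$ is $KB(\alpha)$-tracked by a geodesic with the same end points.

iii) For all $\lambda$, $\epsilon$ and $B$ there is a finite $K$ such that every $(\lambda,\epsilon)$-quasi-geodesic edge path with bracket number at most $B$ is $K$-tracked by a geodesic with the same end points.
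\end{corollary}

\begin{proof}
Theorem \ref{main} shows that i) implies ii), and ii) clearly implies iii). If iii) holds, let $K$ be the constant for $(\lambda,\epsilon,B)=(1,2,1)$. Proposition \ref{lower} gives $\rho\leq2K-1$.
\end{proof}

\begin{remark}
The ratio $E/\rho$ can be arbitrarily large, so (\ref{first}) alone would not determine $\kappa$ and $\tau$ up to an absolute factor. Take the Coxeter diagram to be a star with center $0$, leaves $1,\ldots,m$ (where $m\geq4$) and all labels $3$. The elementary roots are generated from the simple roots by the moves $\xi\mapsto s\xi$ with $-1<\langle\xi,e_s\rangle<0$, and each move adds $2$ to the length of the reflection (see \cite[sections 4.6 and 4.7]{BB} and lemma \ref{mirror}). Here they are the simple roots, the roots $\xi_I=e_0+\sum_{i\in I}e_i$ for sets $I$ of leaves, and the roots $\xi_I+e_0$ with $|I|=3$. The reflections have lengths $1$, $2|I|+1$ and $9$, so $E=2m+1$.

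Suppose $|I|\geq7$ and $\WW(1|x,y)$ consists of the wall of $\xi_I$ alone. After interchanging $x$ and $y$ if necessary, $x^{-1}e_i>0$ for all $i$ in some four-element set $J\subset I$. Then $x^{-1}$ makes both $\xi_I$ and $\xi_{I\setminus J}$ negative. These roots have inner product $-1$, so $x^{-1}$ makes the infinitely many positive roots $(j+1)\xi_I+j\xi_{I\setminus J}$, $j\geq0$, negative. This is impossible, and hence $\rho\leq13$.
\end{remark}

\begin{remark}
We do not know whether $\kappa=\rho$ when $\rho<E$. By (\ref{second}), the constant $\rho$ does suffice at every vertex that at most one wall separates from both end points.
\end{remark}

Next we extend the classification of tracked quasi-geodesic rays in \cite{MT} to arbitrary rays and lines. Since the estimate is pointwise, it also applies when the bracket numbers are unbounded. For instance, sublinear bracket numbers give sublinear tracking.

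\begin{corollary}
Suppose $S$ is finite and $\alpha=(v_t)$ is a ray or line in $\Lambda$ with $B(t,\alpha)<\infty$ for each $t$. Then there is a geodesic $(w_t)$, possibly with pauses, such that $d(v_t,w_t)\leq C\,B(t,\alpha)$ for all $t$. Moreover, an arbitrary ray or line fellow travels a geodesic iff its bracket numbers are bounded.
\end{corollary}

\begin{proof}
Apply theorem \ref{main} to the subpath of $\alpha$ with indices $|t|\leq m$, obtaining a geodesic $(w^m_t)$. Passing to a subpath does not increase bracket numbers, so $w^m_t$ lies in the finite ball of radius $C\,B(t,\alpha)$ about $v_t$. Along a diagonal subsequence of the $m$, each $w^m_t$ is eventually constant. The limit is the required geodesic. The last assertion follows from this and proposition \ref{necessary}.
\end{proof}

For a finite path $\alpha$, let $K(\alpha)$ be the least $K$ such that $\alpha$ $K$-fellow travels a geodesic with the same end points. The bracket number can greatly overestimate $K(\alpha)$. In the free product of three groups of order two, consider a closed path that makes two complete tours of the ball of radius $k$ about its initial point. It has $K(\alpha)=k$ and $B(\alpha)=3(2^k-1)$. In contrast, the reduced bracket number and the defect determine $K(\alpha)$ up to a constant factor.

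To see this we use \cite[proposition 5.3]{MT}, an application of Dilworth's theorem. It states that for finite $S$ there is a number $F=F(W,S)$ such that the walls separating any two vertices $x$ and $y$ can be partitioned into at most $F$ chains. Here a {\it chain} is a set of walls whose sides containing $y$ are totally ordered by inclusion.

\begin{corollary}\label{metric}
Suppose $S$ is finite and $\alpha$ is a finite path in $\Lambda$. Then $B^*(t,\alpha)\leq F\,D(t,\alpha)$ for all $t$, and
$$\tfrac12D(\alpha)\leq K(\alpha)\leq C\,B^*(\alpha)\leq CF\,D(\alpha).$$
\end{corollary}

\begin{proof}
Let $b$ be the end point of $\alpha$, and partition the walls separating $v_t$ from $b$ into at most $F$ chains. Consider the walls of one chain that are counted by $B^*(t,\alpha)$. If there are any, let $H$ be the one whose side containing $b$ is smallest. That side contains some $v_i$ with $i\leq t$. So all the counted walls of the chain belong to $\WW(v_t|v_i,b)$, and there are at most $D(t,\alpha)$ of them. This proves the first assertion. The remaining inequalities come from proposition \ref{necessary} and theorem \ref{main}.
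\end{proof}

The defect is defined by the metric alone, so it makes sense for a gallery in a building, with $d$ the gallery distance between chambers. We allow galleries to pause, and we use the following standard facts (see \cite[chapters 4 and 5]{AB}). Any two chambers lie in a common apartment. Apartments are convex, and their chamber graphs are copies of $\Lambda$. A gallery without pauses is minimal iff its type is a reduced word. For a chamber $b$ of an apartment $A$, the retraction onto $A$ centered at $b$ fixes $A$, does not increase distances, and preserves distances to $b$.

\begin{corollary}
Suppose $S$ is finite and $\alpha=(v_0,\ldots,v_n)$ is a gallery from $a$ to $b$ in a building of type $(W,S)$. Then there is a minimal gallery $(w_0,\ldots,w_n)$ from $a$ to $b$, possibly with pauses, such that
$$d(v_t,w_t)\leq(4\rho+CF)\,D(t,\alpha)\quad\hbox{for all }t.$$
Conversely, if $\alpha$ $K$-fellow travels a minimal gallery ending at $b$, then $D(\alpha)\leq2K$.
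\end{corollary}

\begin{proof}
Let $A$ be an apartment containing $a$ and $b$. We first show that $d(v,A)\leq2\rho\,(a|b)_v$ for every chamber $v$, by induction on the integer $2(a|b)_v$. If this integer is $0$, then $v\in A$ by convexity.

Otherwise, concatenate minimal galleries from $a$ to $v$ and from $v$ to $b$, without pauses, and take a shortest non-minimal subgallery $(c_0,\ldots,c_{m+1})$. Then $v=c_i$ for some $1\leq i\leq m$. An apartment $A'$ containing $c_0$ and $c_m$ contains all of $c_0,\ldots,c_m$. Let $c'$ be the chamber of $A'$, other than $c_m$, on the panel shared by $c_m$ and $c_{m+1}$. The gallery $(c_0,\ldots,c_m,c')$ has the same type as $(c_0,\ldots,c_{m+1})$, so lemma \ref{bigon} applies to it in $A'$. We obtain a gallery of length $m-1$ from $c_0$ to $c'$ through a chamber $v'$ with $d(v,v')\leq\rho$. Since $d(c',c_{m+1})\leq1$,
$$d(a,v')+d(v',b)\leq d(a,v)+d(v,b)-1.$$
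The induction hypothesis for $v'$ now gives the bound for $v$.

Let $\pi$ be the retraction onto $A$ centered at $b$. Since $\pi$ fixes $A$ and does not increase distances,
$$d(v_t,\pi v_t)\leq2d(v_t,A)\leq4\rho\,D(t,\alpha).$$
The path $\pi\alpha$ runs from $a$ to $b$ in $A$. As $\pi$ also preserves distances to $b$, we have $D(t,\pi\alpha)\leq D(t,\alpha)$. By theorem \ref{main} and corollary \ref{metric}, $\pi\alpha$ has a reduction $(w_t)$ with $d(\pi v_t,w_t)\leq CF\,D(t,\alpha)$. This is the required gallery. The converse is proved exactly as part i) of proposition \ref{necessary}, which uses only the triangle inequality.
\end{proof}

\end{document}
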